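\documentclass[prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{Study of $B_c\to J/\psi K$ decays beyond the static approximation for the spectator quark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the exchange of one gluon between the kaon and the spectator charm quark in $B_c\to J/\psi K$, keeping the motion of the heavy quarks inside both mesons. Existing predictions based on lattice form factors either omit this contribution or treat the quarks as static. The amplitude reduces to integrals over the overlap of the two wave functions, which we constrain with lattice data and evaluate in closed form. Its real part has the sign opposite to the static result. It also contains a flavor-breaking Coulomb term that vanishes in the static limit. Adding it to the two-loop vertex corrections, we obtain $Br(B_c\to J/\psi K)=(6.2\pm0.9)\times10^{-5}$, where the error is mainly that of the lattice form factor, and $Br(B_c\to J/\psi K)/Br(B_c\to J/\psi\pi)=0.0763\pm0.0007$.
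\end{abstract}

\maketitle

Color-allowed $b\to c\bar us$ transitions are among the simplest hadronic weak decays, yet the measured rate of $\bar B^0\to D^+K^-$ lies well below its Standard Model prediction \cite{HKL,Deng}. The $B_c$ meson allows the same transition to be studied with a different spectator. LHCb has measured the ratio $R_{K/\pi}$ of the $B_c\to J/\psi K$ and $B_c\to J/\psi\pi$ rates \cite{LHCb}, and the $B_c\to J/\psi$ form factors are known from lattice QCD \cite{HPQCD,Harrison}. To use this information one must know how the spectator interacts with the emitted kaon.

Yu and Zhou included this interaction in the perturbative QCD (PQCD) approach and found $Br(B_c\to J/\psi K)=(1-3)\times10^{-4}$ \cite{YZ}. The present next-to-next-to-leading order (NNLO) prediction omits it \cite{Deng}. In nonrelativistic QCD it is known in the static limit, where the relative momenta of the bound quarks are set to zero \cite{QSYZ,BNS}. However, the spectator receives only $1.1$ GeV of momentum, which is comparable to these relative momenta. Here we calculate the one-gluon spectator amplitude without expanding in the ratio of the two.

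We consider $B_c^-\to J/\psi K^-$, for which the effective Hamiltonian \cite{BBL} can be written as
\begin{equation}
H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{us}^*\left(C_0O_0+C_8O_8\right),
\end{equation}
\begin{equation}
O_0=(\bar cb)_{V-A}(\bar su)_{V-A},\qquad O_8=(\bar cT^ab)_{V-A}(\bar sT^au)_{V-A}.
\end{equation}
In the notation of Ref.~\cite{YZ}, $C_0=C_2+C_1/3$ and $C_8=2C_1$. Let $M$ and $m$ be the $B_c$ and $J/\psi$ masses and $q$ the kaon momentum. Up to a phase the decay amplitude is
\begin{equation}
{\cal A}=\frac{G_F}{\sqrt2}V_{cb}V_{us}^*\,f_K\,2m(\varepsilon^*\!\cdot q)\,A_0(m_K^2)\,a_1,\qquad a_1=a_1^V+C_8S .
\label{amp}
\end{equation}
The form factor $A_0$ contains all factorizable diagrams. The coefficient $a_1^V$ includes the gluons that connect the kaon to the $b\to c$ line \cite{BBNS,HKL}. The term $S$ comes from the two diagrams in which a gluon connects the $s$ or $\bar u$ quark to the spectator, diagrams (c) and (d) of Ref.~\cite{YZ}. By color, only $O_8$ contributes to them.

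We calculate $S$ at order $\alpha_s$ in the following framework. The kaon is massless and is described by its twist-2 distribution amplitude
\begin{equation}
\phi(x)=6x\bar x\Big[1+\sum_{n\ge1}\alpha_nC_n^{3/2}(2x-1)\Big],\qquad \phi_\pm(x)=\tfrac12[\phi(x)\pm\phi(\bar x)],
\end{equation}
where $x$ is the momentum fraction of the $s$ quark and $\bar x=1-x$. The $B_c$ and $J/\psi$ have real, normalized, spin-independent $S$-wave functions $\psi_i$ and $\psi_f$, with $m_c=m/2$ and $m_b=M-m_c$. The heavy quarks are taken on shell. By the Schr\"odinger equation their off-shellness is proportional to the interquark potential, and we count it as a second gluon exchange.

We use the frame in which the $B_c$ and $J/\psi$ have rapidities $+\eta$ and $-\eta$ along the $z$ axis and $q=E(1,0,0,1)$. Then
\begin{equation}
e^{2\eta}=\frac Mm,\qquad E=\frac{M^2-m^2}{2\sqrt{Mm}},\qquad \delta\equiv2m_c\sinh\eta .
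\end{equation}
Let $\bm p$ and $\bm p'$ be the momenta of the spectator relative to the initial and final mesons, and set $\bm\ell=\bm p'-\bm p$. The gluon delivers the momentum $\bm k=\bm\ell-\delta\hat{\bm z}$. We define the overlap
\begin{equation}
\rho(r)=\psi_f(r)\psi_i(r),\qquad F(\ell)=\int d^3r\,\rho(r)e^{-i\bm\ell\cdot\bm r}=\int\frac{d^3p}{(2\pi)^3}\,\psi_f(\bm p+\bm\ell)\psi_i(\bm p),\qquad \rho_0=\rho(0).
\end{equation}
In the nonrelativistic limit $F$ is the form factor itself \cite{JLMS}, so that $A_0(0)=F(\delta)$.

The two heavy lines supply the currents
\begin{equation}
J^\mu=\frac{\bar u_c\gamma^\mu(1-\gamma_5)u_b}{2\sqrt{m_bm_c}},\qquad j^\mu=\frac{\bar u'\gamma^\mu u}{2m_c},
\end{equation}
where the spectator is treated as a particle of opposite color charge. Let $\bm\sigma_1$ and $\bm\sigma_2$ be the spin matrices of the two lines. Only the longitudinal $J/\psi$ is produced. Since $\bm\sigma_2=-\bm\sigma_1$ on the initial singlet, the matrix elements between $|0,0\rangle$ and $\langle1,0|$ are
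\begin{equation}
\langle1\rangle=0,\qquad\langle\bm\sigma_1\rangle=-\langle\bm\sigma_2\rangle=\hat{\bm z},\qquad\langle\sigma_1^a\sigma_2^b\rangle=-i\epsilon^{ab3}.
\label{spin}
\end{equation}
With the common factor $2\sqrt{Mm}f_K$ removed, the factorized matrix element is $EA_0(0)$. The color factor of the spectator diagrams is $C_F/2N_c$, and the Feynman rules give
\begin{equation}
S=\frac{C_Fg^2}{2N_cA_0(0)}\int_0^1dx\,\phi(x)\int\frac{d^3p\,d^3p'}{(2\pi)^6}\,\frac{\psi_f(\bm p')\psi_i(\bm p)}{k^2}\left\langle\frac{N_s}{D(x)}-\frac{N_{\bar u}}{D(\bar x)}\right\rangle .
\label{start}
\end{equation}
Here $D(x)=(xq+k)^2+i0$ and $N_s={\rm Tr}[\slashed q\,\slashed j\,(x\slashed q+\slashed k)\slashed J(1-\gamma_5)]/4E$. The numerator $N_{\bar u}$ follows by $j\leftrightarrow J$ and $x\to\bar x$.

For any vector write $v^\pm=v^0\pm v^z$ and $v_{R,L}=v^x\pm iv^y$. In the chiral representation $\slashed q$ projects on one spin component, and the trace is
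\begin{equation}
N_s=j_Rk^-J_L-j_Rk_LJ^--j^-k_RJ_L+j^-(2xE+k^+)J^- .
\end{equation}
We use $D(x)=(2xE+k^+)k^--k_\perp^2$ and $v_Rw_L=\bm v_\perp\!\cdot\bm w_\perp-i(\bm v\times\bm w)_z$ to write
\begin{equation}
N_s=\frac{j^-J^-}{k^-}D(x)+\Xi+\Sigma,\qquad N_{\bar u}=\frac{j^-J^-}{k^-}D(\bar x)+\Xi-\Sigma,
\end{equation}
where
\begin{align}
\Xi&=k^-\bm j_\perp\!\cdot\bm J_\perp-J^-\bm j_\perp\!\cdot\bm k_\perp-j^-\bm k_\perp\!\cdot\bm J_\perp+\frac{k_\perp^2}{k^-}\,j^-J^-,\label{Xi}\\
\Sigma&=-i\left[k^-(\bm j\times\bm J)_z-J^-(\bm j\times\bm k)_z-j^-(\bm k\times\bm J)_z\right].\label{Sigma}
\end{align}
The terms proportional to $D$ cancel between the two diagrams. Under the $x$ integral we are left with
\begin{equation}
\phi(x)\left[\frac{N_s}{D(x)}-\frac{N_{\bar u}}{D(\bar x)}\right]\to\frac{2\phi_+(x)\,\Sigma+2\phi_-(x)\,\Xi}{D(x)} .
\label{evenodd}
\end{equation}
Both $\Xi$ and $\Sigma$ vanish for $j\to k$, as gauge invariance requires. The decay is a pure $P$ wave, so parity selects the axial part of $J$ in $\Xi$ and the vector part in $\Sigma$.

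Consider first the static limit $\bm p=\bm p'=0$, in which $k^-=\delta$ and $k^2=-\delta^2$. The exact spinors give $J_{R,L}=-e^{\pm\eta}\sigma_{1R,L}$ and $j_{R,L}=\mp\sinh\eta\,\sigma_{2R,L}$. Equation (\ref{spin}) then gives $\langle\Xi\pm\Sigma\rangle=2\delta e^{\mp\eta}\sinh\eta$, that is,
\begin{equation}
\langle\Xi\rangle_{\rm static}=\frac{\delta^2\cosh\eta}{m_c},\qquad\langle\Sigma\rangle_{\rm static}=-\frac{\delta^3}{2m_c^2}.
\label{staticnum}
\end{equation}
In this limit $A_0(0)=16C_Fg^2\rho_0M^{5/2}/[m^{3/2}(M-m)^4]$ \cite{QSYZ}, and we find
\begin{equation}
S_{\rm static}=\frac{(M-m)^2}{8N_cM^2(M+m)}\int_0^1dx\,\phi(x)\left[\frac{M}{\bar x-x_0+i0}-\frac{m}{x-x_0+i0}\right],\qquad x_0=\frac{\delta}{2E}=\frac{m}{2(M+m)} .
\label{static}
\end{equation}
This is the partial fraction form of $\langle Q_8\rangle_x/\langle Q_0\rangle_x$ in Eq.~(10) of Ref.~\cite{QSYZ}, whose $x$ is our $\bar x$. The agreement checks our signs and normalization.

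We now let $\bm p$, $\bm p'$ and $\delta$ all be of order $\epsilon m_c$, with arbitrary ratios, and expand in the velocity $\epsilon$. The physical meson velocity in our frame is $\tanh\eta=0.34$. With $\bm P=(\bm p+\bm p')/2$, the currents are
\begin{gather}
j^0=1,\qquad\bm j=\frac{\bm P}{m_c}+\frac{i\,\bm\sigma_2\times\bm k}{2m_c},\nonumber\\
J^0=1-\bm\sigma_1\!\cdot\bm W,\qquad\bm J=-\bm\sigma_1+\bm V,\qquad\bm V=\bm W+\frac i2\,\bm\sigma_1\times\bm\Delta .
\end{gather}
Each vector or axial component has corrections of relative order $\epsilon^2$. The vectors $\bm W$ and $\bm\Delta$ are the mean and the difference of the $c$ and $b$ velocities:
\begin{equation}
\bm W=-\frac{\bm P}{m_c}+\frac{\omega}{2}\bm p,\qquad\bm\Delta=-\frac{\bm k+2\delta\hat{\bm z}}{m_c}-\omega\bm p,\qquad\omega=\frac1{m_c}-\frac1{m_b}=\frac{2\delta}{m_c^2}\,[1+O(\epsilon)].
\end{equation}
Since $m_b-m_c=O(\epsilon m_c)$, the two wave functions agree at leading order. At fixed $\bm\ell$ their product is then even in $\bm P$. Terms linear in $\bm P$ therefore drop out at the order at which they first appear, and $\bm p$ may be replaced there by $-\bm\ell/2$. This also applies to the energy transfer $k^0=\bm P\cdot\bm k/m_c$, so we can set
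\begin{equation}
k^-=-k_z,\qquad k^2=-\bm k^2,\qquad D(x)=-B,\qquad B\equiv\bm k^2+2ak_z-i0,\qquad a\equiv xE .
\end{equation}

From Eq.~(\ref{spin}), the spin part of $\bm j$ obeys
\begin{equation}
\langle\sigma_1^a\,j^b\rangle=\frac{\delta^{ab}k_z-\delta^{b3}k^a}{2m_c}.
\label{sj}
\end{equation}
Through order $\epsilon$, the four terms of Eq.~(\ref{Xi}) thus give $k_z^2/m_c$, $0$, $k_\perp^2/2m_c$ and $-k_\perp^2/k_z$. Through order $\epsilon^2$, Eq.~(\ref{Sigma}) reads
\begin{equation}
\Sigma=i\left[(\bm j\times\bm k)_z+(\bm k\times\bm V)_z\right]+i\,\bm k\cdot(\bm j\times\bm V).
\end{equation}
In the square bracket the terms of order $\epsilon$ cancel before any integration:
\begin{equation}
i\left\langle(\bm j\times\bm k)_z+(\bm k\times\bm V)_z\right\rangle=-\frac{k_\perp^2}{2m_c}-\frac12\bm k_\perp\!\cdot\bm\Delta_\perp=\frac\omega2\,\bm k_\perp\!\cdot\bm p_\perp\to-\frac{\delta\,k_\perp^2}{2m_c^2}.
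\end{equation}
In the triple product, the terms with one spin matrix are linear in $\bm P$ and drop out. By Eq.~(\ref{sj}), the term with two spin matrices is
\begin{equation}
\frac{\bm k^2\Delta_z+k_z\,\bm k\cdot\bm\Delta}{4m_c}=-\frac{\bm k^2k_z+\delta(\bm k^2+k_z^2)}{2m_c^2}.
\end{equation}
Collecting these terms, we have
\begin{equation}
\langle\Xi\rangle=-\frac{k_\perp^2}{k_z}+\cosh\eta\,\frac{\bm k^2+k_z^2}{2m_c},\qquad\langle\Sigma\rangle=-\frac{\bm k^2(k_z+2\delta)}{2m_c^2}.
\label{num}
\end{equation}
The relative corrections are $O(\epsilon^2)$ for $\Xi$ and $O(\epsilon)$ for $\Sigma$. We have inserted the factor $\cosh\eta=1+O(\epsilon^2)$ so that at $\bm k=-\delta\hat{\bm z}$ Eq.~(\ref{num}) equals Eq.~(\ref{staticnum}) for every value of $m_c/m_b$.

Equation (\ref{num}) has two consequences. In $\Sigma$ the gluon propagator cancels, so the even part of $\phi$ feels a contact interaction. The first term of $\Xi$, which is due to Coulomb exchange, carries no factor $1/m_c$. It is the leading term in the velocity expansion, but it vanishes in the static limit because $k_\perp=0$ there.

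It remains to integrate over $\bm k$. The Fourier transforms of $1/B$ and $1/B^2$ are $e^{iar}/4\pi r$ and $ie^{iar}/8\pi a$, each multiplied by a plane wave along $z$. With $b=a-\delta$ and the spherical Bessel functions $j_0$ and $j_1$, we obtain
\begin{align}
I(a)&\equiv\int\frac{d^3k}{(2\pi)^3}\frac{F(\ell)}{B}=\int_0^\infty dr\,r\,e^{iar}\rho(r)j_0(br),\nonumber\\
Y(a)&\equiv\int\frac{d^3k}{(2\pi)^3}\frac{k_zF(\ell)}{B}=\int_0^\infty dr\,r\,e^{iar}\left[\rho'(r)j_1(br)-\delta\,\rho(r)j_0(br)\right],\label{IYH}\\
H(a)&\equiv-2ia\int\frac{d^3k}{(2\pi)^3}\frac{F(\ell)}{B^2}=\int_0^\infty dr\,r^2e^{iar}\rho(r)j_0(br).\nonumber
\end{align}
The terms that still contain the gluon propagator are reduced with
\begin{equation}
-\frac{k_\perp^2}{k_zB}=\frac{k_z+2a}{B}-\frac1{k_z},\qquad\frac{k_z}{\bm k^2B}=\frac1{2a}\left(\frac1{\bm k^2}-\frac1B\right),\qquad\frac{\partial}{\partial a}\frac{2a}{\bm k^2B}=\frac2{B^2}.
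\end{equation}
The term $1/k_z$ does not depend on $x$ and drops out because $\int\phi_-dx=0$. The second identity produces $\hat I(a)=[I(0)-I(a)]/2a$ and $\hat Y(a)=[Y(0)-Y(a)]/2a$. We apply the third after integrating by parts in $x$, with $\Phi(x)=\int_0^x\phi_-(x')dx'$ and $\Phi(0)=\Phi(1)=0$. This gives our main formula,
\begin{equation}
S=\frac{2\pi C_F\alpha_s}{N_cA_0(0)}\int_0^1dx\left\{-\frac{\phi_+}{m_c^2}\,(Y+2\delta I)+2\left[\phi_-\hat I-\frac{i\Phi}{x}H\right]+\frac{\cosh\eta}{m_c}\,\phi_-\,(I+\hat Y)\right\}_{a=xE}.
\label{main}
\end{equation}
We call the three terms the contact, Coulomb and magnetic terms. They depend on the heavy mesons only through $\rho$, the function that also determines the form factor.

The kernels in Eq.~(\ref{main}) are bounded for any wave functions with $\langle\bm p^2\rangle\le\bar p^{\,2}$. The Schwarz inequality and $\langle1/r\rangle\le\langle\bm p^2\rangle^{1/2}$ bound the volume integrals of $|\rho|$, $|\rho|/r$ and $|\rho'|$ by $1$, $\bar p$ and $2\bar p$. The angular integral representations of the Bessel functions give $|j_0|\le1$, $|j_1(br)|\le|b|r/3$, $|\partial_a(e^{iar}j_0)|\le r$ and $|\partial_a(e^{iar}j_1)|\le r/2$. Hence
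\begin{equation}
4\pi|I|\le\bar p,\qquad4\pi|H|\le1,\qquad4\pi|Y+2\delta I|\le\bar p\left(\delta+\tfrac23|b|\right),\qquad8\pi|\hat I|\le1,\qquad8\pi|\hat Y|\le\bar p+\delta .
\end{equation}
There is thus no end-point singularity, and the pole of Eq.~(\ref{static}) at $x_0$ is an artifact of the static limit.

The Coulomb term can be checked in the opposite limit of pointlike heavy mesons. There $H\to F(0)/4\pi$ and $\hat I$ becomes independent of $x$, so the term tends to $i(C_F\alpha_s/2N_c)\int dx\,\phi\ln(x/\bar x)$. This cancels the $x$-dependent part of the one-loop vertex kernel of Ref.~\cite{BBNS} at $m_c\to m_b$, as it must for a pointlike color-neutral source.

For the numerical evaluation we take
\begin{equation}
F(\ell)=\frac{F(0)}{(1+\ell^2/\kappa^2)^3},\qquad\rho(r)=\rho_0(1+\kappa r)e^{-\kappa r},\qquad\rho_0=\frac{F(0)\kappa^3}{32\pi}.
\label{shape}
\end{equation}
Define $\zeta=\delta-i\kappa$, $\bar\zeta=\delta+i\kappa$, $y=2a-\zeta$ and $s=\kappa-ia$. Then $s^2+b^2=-\bar\zeta y$ is linear in $a$. The integrals (\ref{IYH}) follow from $\int_0^\infty dr\,re^{-sr}j_0(br)=1/(s^2+b^2)$ by differentiation in $s$ and $b$:
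\begin{gather}
I=-\rho_0\left[\frac{\delta+2i\kappa}{\bar\zeta^2y}+\frac{i\kappa}{\bar\zeta y^2}\right],\qquad Y=\rho_0\left[\frac1y+\frac{i\kappa\zeta}{\bar\zeta y^2}\right],\qquad H=\frac{\rho_0}{\bar\zeta^2}\left[\frac{2\kappa/\bar\zeta-i}{y}+\frac{3\kappa-i\delta}{y^2}+\frac{2\kappa\bar\zeta}{y^3}\right],\nonumber\\
\hat I=\frac{\rho_0}{|\zeta|^2}\left[\frac{1+2\kappa^2/|\zeta|^2}{y}+\frac{i\kappa}{y^2}\right],\qquad\hat Y=-\rho_0\left[\frac{\delta}{|\zeta|^2y}+\frac{i\kappa}{\bar\zeta y^2}\right].
\end{gather}
Binding has moved the pole from $x_0$ to the complex point $t=(\delta-i\kappa)/2E$. The $x$ integrals are now expressed by $G_n(t)=\int_0^1dx\,6x\bar xC_n^{3/2}(2x-1)/(x-t)$ and its derivatives. Since $\Phi=-9\alpha_1x^2\bar x^2$ for the first moment, we also need $T(t)=\int_0^1dx\,x\bar x^2/(x-t)$. Explicitly,
\begin{gather}
G_0=3-6t+6t(1-t)\ln(1-1/t),\qquad G_1=6+3(2t-1)G_0,\nonumber\\
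G_2=\tfrac52(2t-1)G_1-\tfrac32G_0,\qquad T=\tfrac16[(1-t)G_0-1].
\end{gather}
Keeping two Gegenbauer moments, we arrive at
\begin{equation}
S={\cal N}\alpha_s\left[s_0+\alpha_1(s_1^C+s_1^M)+\alpha_2s_2\right],\qquad{\cal N}=\frac{\pi C_F\rho_0}{N_cA_0(0)m_c^2E},
\label{closed}
\end{equation}
where, with $c=i\kappa/2E$,
\begin{align}
s_n&=\frac{|\zeta|^2+2i\kappa\delta}{\bar\zeta^2}\,G_n+cG_n'\qquad(n=0,2),\nonumber\\
s_1^C&=\frac{2m_c^2}{|\zeta|^2}\left[\Big(1+\frac{2\kappa^2}{|\zeta|^2}\Big)G_1+cG_1'\right]+\frac{18im_c^2}{\bar\zeta^2}\left[\Big(\frac{2\kappa}{\bar\zeta}-i\Big)T+\frac{3\kappa-i\delta}{2E}\,T'+\frac{\kappa\bar\zeta}{4E^2}\,T''\right],\label{sn}\\
s_1^M&=-m_c\cosh\eta\left[\Big(\frac{\delta+2i\kappa}{\bar\zeta^2}+\frac{\delta}{|\zeta|^2}\Big)G_1+\frac{2c}{\bar\zeta}\,G_1'\right].\nonumber
\end{align}

Equations (\ref{amp}) and (\ref{closed}) give the total amplitude, and the width is
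\begin{equation}
\Gamma(B_c\to J/\psi K)=\frac{G_F^2|V_{cb}V_{us}|^2f_K^2}{32\pi M^3}\,\lambda_K^{3/2}A_0^2(m_K^2)\,|a_1|^2,\qquad\lambda_K=(M^2-m^2-m_K^2)^2-4m^2m_K^2 .
\end{equation}
The same formulas hold for $B_c\to J/\psi\pi$, with the pion parameters and $\alpha_1=0$.

Our inputs are \cite{PDG,HPQCD,RQCD,HKL}
\begin{gather}
M=6.2745\,{\rm GeV},\quad m=3.0969\,{\rm GeV},\quad m_K=0.4937\,{\rm GeV},\quad m_\pi=0.1396\,{\rm GeV},\quad\tau_{B_c}=0.510(9)\,{\rm ps},\nonumber\\
|V_{cb}|=0.0411(12),\quad|V_{us}|f_K=35.09\,{\rm MeV},\quad|V_{us}|f_K/(|V_{ud}|f_\pi)=0.2760(4),\nonumber\\
A_0(0)=0.477(31),\quad\alpha_1^K=0.0525,\quad\alpha_2^K=0.106,\quad\alpha_2^\pi=0.116,\quad|a_1^V|=1.070(14).
\end{gather}
The moments are given at $2$ GeV, and $\alpha_1^K$ is positive because $x$ refers to the strange quark. The value of $|a_1^V|$ is the NNLO result for $\bar B\to D^*K$ and $D^*\pi$ \cite{HKL}, whose kernels also apply here \cite{Deng}. We neglect its small phase. The lattice fit \cite{HPQCD} gives $d\ln A_0/dq^2=0.074\,{\rm GeV}^{-2}$ at $q^2=0$, to which we assign a $20\%$ error. Its zero-recoil values of $A_1$ and $A_0$ correspond to overlaps of about $0.85$ and $0.94$, so we take $F(0)=0.90$. The condition $F(\delta)=A_0(0)$ then fixes $\kappa$, and
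\begin{gather}
E=3.378\,{\rm GeV},\quad\delta=1.116\,{\rm GeV},\quad\cosh\eta=1.063,\quad\kappa=2.30\,{\rm GeV},\nonumber\\
\rho_0=0.109\,{\rm GeV}^3,\quad t=0.1652-0.3404i,\quad{\cal N}=0.0394 .
\end{gather}
Changing $F(0)$ by $0.05$ changes $\kappa$ by $5\%$. The static approximation requires $\kappa\ll\delta$, whereas the lattice data give $\kappa\simeq2\delta$.

Table \ref{tab1} lists the functions that enter Eq.~(\ref{sn}), and Table \ref{tab2} gives the resulting coefficients. The real parts of $s_0$ and of $s_1^C+s_1^M$ both change sign relative to the static limit. The phase of $s_0$ turns from $-38^\circ$ to $-118^\circ$. The Coulomb term supplies two thirds of the real part of the coefficient of $\alpha_1$.

To test the dependence of the Coulomb term on the assumed shape, we repeat its calculation with hydrogen-like wave functions, $\rho=\rho_0e^{-\kappa r}$. In this case $\hat I=\rho_0/(|\zeta|^2y)$ and $H=-i\rho_0(\bar\zeta+y)/(\bar\zeta y)^2$. The same lattice inputs give $\kappa=1.83$ GeV and $\rho_0=0.218\,{\rm GeV}^3$. Although $\rho_0$ has doubled, the Coulomb term is $-5.85+3.45i$ in the units of Table \ref{tab2}, close to $-6.04+3.16i$.

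\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
 & value & first derivative & second derivative\\
\hline
$G_0$ & $1.094-1.635i$ & $-1.831-3.024i$ & \\
$G_1$ & $0.462+1.050i$ & $4.068+0.004i$ & \\
$G_2$ & $-0.628-0.092i$ & $-1.745+2.856i$ & \\
$T$ & $0.078-0.165i$ & $-0.266-0.252i$ & $-1.106+0.770i$\\
\hline\hline
\end{tabular}
\end{center}
\caption{The functions in Eq.~(\ref{sn}) at $t=0.1652-0.3404i$.}\label{tab1}
\end{table}

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
 & $s_0$ & $s_1^C$ & $s_1^M$ & $s_2$\\
\hline
$\kappa\to0$ (static) & $3.35-2.60i$ & $0$ & $2.14-15.40i$ & $-3.81-4.84i$\\
$\kappa=2.30$ GeV & $-1.05-2.01i$ & $-6.04+3.16i$ & $-3.06-1.41i$ & $-1.09+0.20i$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Coefficients of the spectator amplitude in Eq.~(\ref{closed}).}\label{tab2}
\end{table}

For the spectator term we use the leading-logarithmic coefficient $C_8=L^{6/23}-L^{-12/23}$, where $L=\alpha_s(M_W)/\alpha_s(\mu)$ and $\alpha_s(M_W)=0.120$. Our default is $\alpha_s=0.28$, which corresponds to $\mu\simeq\kappa$. Table \ref{tab3} shows the variation between $\mu\simeq m_b$ and $\mu\simeq1.7$ GeV. At the default scale the spectator term raises the rate by $2.6\%$. This is about the size of the two-loop vertex correction, which is $3\%$ \cite{Deng}. With the same $C_8$, the static formula (\ref{static}) would lower the rate by $1.5\%$.

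\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
$\alpha_s(\mu)$ & $C_8$ & $C_8S$ for $K$ & $C_8S$ for $\pi$ & $Br(B_c\to J/\psi K)$\\
\hline
$0.215$ & $-0.50$ & $0.0069+0.0080i$ & $0.0050+0.0084i$ & $6.12\times10^{-5}$\\
$0.28$ & $-0.75$ & $0.0137+0.0158i$ & $0.0098+0.0165i$ & $6.20\times10^{-5}$\\
$0.33$ & $-0.93$ & $0.0198+0.0229i$ & $0.0142+0.0240i$ & $6.27\times10^{-5}$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Scale dependence of the spectator term. Without this term the branching ratio is $6.04\times10^{-5}$.}\label{tab3}
\end{table}

The scale variation of $C_8S$ is about $50\%$. We have not calculated two-gluon exchange with the spectator, which involves the large coefficient $C_0$ and could be comparable to the contact term. Higher orders in $\epsilon$, binding corrections to $a_1^V$, higher twists and QED effects are also omitted. We therefore assign a $100\%$ error to ${\rm Re}(C_8S)$. This is an estimate and not a bound. The result is $|a_1(J/\psi K)|=1.084\pm0.014\pm0.014$ and
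\begin{equation}
Br(B_c\to J/\psi K)=(6.20\pm0.23_{\,a_1}\pm0.11_{\,\tau})\times10^{-5}\left[\frac{|V_{cb}|}{0.0411}\,\frac{A_0(0)}{0.477}\right]^2=(6.2\pm0.9)\times10^{-5}.
\label{br}
\end{equation}
The total error is dominated by $A_0(0)$, and our calculation does not reduce that part of it. Equation (\ref{br}) can be rescaled to the updated lattice fit \cite{Harrison}, which agrees with the one used here and is about twice as precise.

In $R_{K/\pi}$ the contact term nearly cancels, while the Coulomb and magnetic terms remain. They add $0.076\,\alpha_1$ to ${\rm Re}\,a_1$. The one-loop vertex correction adds $-0.015\,\alpha_1$ \cite{BBNS,HKL}, so the spectator term is the larger one over the whole range of Table \ref{tab3}. It reverses the sign of the nonfactorizable flavor breaking at order $\alpha_s$:
\begin{equation}
|a_1(J/\psi K)|-|a_1(J/\psi\pi)|=0.0039-0.0008=0.0031\pm0.0024\pm0.0020 .
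\end{equation}
The first error is $60\%$ of the spectator term, for the scale and the velocity expansion. The second is our allowance for higher-order flavor dependence of $a_1^V$. The phase-space ratio is $(\lambda_K/\lambda_\pi)^{3/2}=0.9631$ and the squared form factor ratio is $1.034(7)$. With $|a_1(J/\psi K)/a_1(J/\psi\pi)|^2=1.006(6)$, we obtain
\begin{equation}
R_{K/\pi}=0.0763\pm0.0007 .
\end{equation}
This agrees with the measured value $0.079\pm0.007\pm0.003$ \cite{LHCb}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline\hline
 & \cite{YZ} & \cite{RZ} & \cite{QSYZ} & \cite{IKS} & \cite{EFG} & \cite{BNS} & this work\\
\hline
$Br(B_c\to J/\psi K)$ & $10-30$ & $19\pm4$ & $22$ & $13$ & $5$ & $5.2\pm0.7$ & $6.2\pm0.9$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Predictions for the branching ratio, in units of $10^{-5}$.}\label{tab4}
\end{table}

Table \ref{tab4} compares our result with earlier ones. The quark model calculations \cite{IKS,EFG} use naive factorization and differ mainly in their form factors. The PQCD calculations \cite{YZ,RZ} contain the two spectator diagrams with model wave functions. They keep transverse momenta in the propagators but not in the numerators, where we find them to be as important as the longitudinal momenta. Their rates, and that of Ref.~\cite{QSYZ}, are about three times ours. This difference comes from the form factor, which they calculate from hard gluon exchange. In nonrelativistic QCD, hard exchange exceeds the lattice result even at two loops \cite{Shi}.

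The closest works are Refs.~\cite{QSYZ,BNS,Deng}. Qiao, Sun, Yang and Zhu derived the static kernel (\ref{static}) and also its one-loop correction, which we have not extended to moving quarks. Biswas, Nandi and Sahoo combined the static kernel with lattice-constrained form factors and found that it lowers the rates by $1$--$2\%$. Deng, Cai, Li, Shi and Yang combined the lattice form factor with the NNLO vertex corrections. We have taken over their procedure, which is Eq.~(\ref{amp}) with $S=0$. The overlap description of $B_c$ form factors goes back to Ref.~\cite{JLMS}, and our momentum integrals are of the type met in the second Born approximation \cite{Dalitz}. To our knowledge, the numerators (\ref{num}), the amplitude (\ref{main}) and its closed form (\ref{closed}) are new. They replace the assumption that the spectator is unimportant by a calculation at the physical ratio of recoil to binding momentum. One-gluon exchange with the spectator raises $|a_1|$ by $1$--$2\%$, so it could not account for a deficit in $B_c\to J/\psi K$ like the one seen in $\bar B^0\to D^+K^-$.

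\begin{thebibliography}{99}
\bibitem{HKL} T.~Huber, S.~Kr\"ankl and X.-Q.~Li, JHEP 09 (2016) 112, arXiv:1606.02888.
\bibitem{Deng} W.-J.~Deng, F.-M.~Cai, X.-Q.~Li, Y.~Shi and Y.-D.~Yang, arXiv:2503.11279.
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb Collaboration), JHEP 09 (2016) 153.
\bibitem{HPQCD} J.~Harrison, C.~T.~H.~Davies and A.~Lytle, Phys. Rev. D {\bf 102}, 094518 (2020), arXiv:2007.06957.
\bibitem{Harrison} J.~Harrison, Phys. Rev. D {\bf 112}, 034503 (2025), arXiv:2503.15090.
\bibitem{YZ} X.-Q.~Yu and X.-L.~Zhou, arXiv:0911.0972.
\bibitem{QSYZ} C.-F.~Qiao, P.~Sun, D.~Yang and R.-L.~Zhu, Phys. Rev. D {\bf 89}, 034008 (2014), arXiv:1209.5859.
\bibitem{BNS} A.~Biswas, S.~Nandi and S.~Sahoo, arXiv:2311.00758.
\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev. Mod. Phys. {\bf 68}, 1125 (1996).
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl. Phys. B {\bf 591}, 313 (2000).
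\bibitem{JLMS} E.~Jenkins, M.~Luke, A.~V.~Manohar and M.~J.~Savage, Nucl. Phys. B {\bf 390}, 463 (1993).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{RQCD} G.~S.~Bali {\it et al.} (RQCD Collaboration), JHEP 08 (2019) 065, and addendum, JHEP 11 (2020) 037, arXiv:1903.08038.
\bibitem{RZ} Z.~Rui and Z.-T.~Zou, Phys. Rev. D {\bf 90}, 114030 (2014).
\bibitem{IKS} M.~A.~Ivanov, J.~G.~K\"orner and P.~Santorelli, Phys. Rev. D {\bf 73}, 054024 (2006).
\bibitem{EFG} D.~Ebert, R.~N.~Faustov and V.~O.~Galkin, Phys. Rev. D {\bf 68}, 094020 (2003).
\bibitem{Shi} B.-X.~Shi, arXiv:2611.40172.
\bibitem{Dalitz} R.~H.~Dalitz, Proc. R. Soc. London A {\bf 206}, 509 (1951).
\end{thebibliography}

\end{document}
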